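\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the $2/3$ theorem for bounded degree trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pokrovskiy, Versteegen and Williams proved that, for fixed $\Delta$ and large $k$, every graph with minimum degree at least $\lfloor 2k/3\rfloor$ and maximum degree at least $k$ contains every $k$-edge tree of maximum degree at most $\Delta$. We give a short, self-contained proof. It uses no regularity lemma, no hyperstability theorem and no earlier tree embedding theorem. The only results quoted are Chernoff's bound and the K\H{o}v\'ari--S\'os--Tur\'an theorem.
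\end{abstract}

\section{Introduction}

Havet, Reed, Stein and Wood \cite{HRSW} conjectured that every graph with minimum degree at least $\lfloor 2k/3\rfloor$ and maximum degree at least $k$ contains every tree with $k$ edges. They proved this when the maximum degree is very large in terms of $k$, and when the minimum degree is at least $(1-\gamma)k$ for a small absolute constant $\gamma$. Reed and Stein \cite{RS} proved it for large host graphs with $k+1$ vertices. Besomi, Pavez-Sign\'e and Stein \cite{BPS1} proved an approximate version for dense host graphs and trees of maximum degree at most $k^{1/49}$. Pokrovskiy, Versteegen and Williams then settled the case of large trees of bounded degree.

\begin{theorem}[{\cite[Theorem 1.9]{PVW}}]\label{main}
For every $\Delta$ and all sufficiently large $k$, every graph $G$ with $\delta(G)\ge\lfloor 2k/3\rfloor$ and $\Delta(G)\ge k$ contains every $k$-edge tree $T$ with $\Delta(T)\le\Delta$.
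\end{theorem}

The proof in \cite{PVW} is the only one we know of. In addition to a long structural analysis, it uses Pokrovskiy's hyperstability theorem \cite{P}, Szemer\'edi's regularity lemma, several embedding theorems from \cite{BPS1,BPS2}, and the spanning tree theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. The Erd\H{o}s--S\'os conjecture now has a short proof, found by GPT-6 Astra (see \cite{RiSc,W}), but that theorem does not apply here, since $G$ may have average degree close to $2k/3$.

\paragraph{What is new.}
We prove Theorem~\ref{main} at full strength without any of these tools. The contribution is the proof; we do not address the other degree conditions studied in \cite{PVW}. There are two main ideas.

The first replaces regularity (Section~\ref{dense}). In a well-connected graph with $O(k)$ vertices, we cut $T$ into pieces of constant size and give each piece its own complete bipartite subgraph. A single exchange argument finds these subgraphs.

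The second replaces hyperstability (Section~\ref{local}). The branches of $T$ at a centroid have at most about $k/2$ vertices, well below the minimum degree. So a greedy embedding of one branch outside a forbidden set can be obstructed only by vertices with many neighbours in that set. We add the obstructions to the forbidden set, and the first idea shows that this stops after $O(k)$ vertices. It follows that if $G$ does not contain $T$, then a vertex of degree at least $k$ lies in an almost isolated set of $O(k)$ vertices. Three short cases then finish the proof (Section~\ref{finish}).

\paragraph{Borrowed ideas.}
The final case distinction follows \cite[Section 7]{PVW}, as do the split (T2) below and the idea of sending a subtree through a single edge. Lemma~\ref{spanning} is a special case of \cite{KSS}; we prove it by the switching method of \cite{BHKMPP,KM}. The complete bipartite subgraphs play the role of \L uczak's connected matchings \cite{L}, and are joined through a random reservoir as in \cite{RRS}. The greedy embedding in Lemma~\ref{outside} is in the spirit of \cite{FP,H}.

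\section{Preliminaries}

Fix $\Delta$ and a tree $T$ with $k$ edges. Increasing $\Delta$ by one, we assume that all degrees in $T$ are \emph{less} than $\Delta$. A \emph{constant} is a positive number that does not depend on $k$ or on the graphs involved, and $O(\cdot)$ and $\Omega(\cdot)$ hide constants. In every statement, $k$ is sufficiently large in terms of the constants. Put $d=\lfloor 2k/3\rfloor$, so that $d\ge 0.66k+1$. We use three standard facts.

\begin{itemize}
\item (Chernoff) A binomial variable with mean $m$ lies in $[m/2,3m/2]$ with probability at least $1-2e^{-m/12}$.
\item (K\H{o}v\'ari--S\'os--Tur\'an \cite{KST}) For constant $s$, every graph with $O(k)$ vertices and $\Omega(k^2)$ edges contains $K_{s,s}$.
\item A connected graph with $n$ vertices and minimum degree $\delta\ge1$ has diameter less than $3n/\delta$. Indeed, taking every third vertex of a shortest path gives vertices with disjoint neighbourhoods.
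\end{itemize}

To embed vertices of a rooted tree \emph{greedily in} a set $C$ is to place them one at a time, parents first, each on an unused neighbour in $C$ of the image of its parent.

In a rooted subtree $P$ of $T$, let $P(v)$ be the subtree formed by $v$ and its descendants. The \emph{heavy path} starts at the root and repeatedly moves to a child $v$ with $|P(v)|$ largest, until there is no child. Each step divides $|P(v)|$ by at most $\Delta$. Hence for $1\le m\le |P|$ some vertex $v$ satisfies $m/\Delta\le |P(v)|\le m$.

The components of $T-r$ are the \emph{branches} at $r$.

\begin{lemma}\label{split}
Let $\omega\colon V(T)\to\{-1,1\}$ have total weight $\omega(T)\ge0$. There is a vertex $r$ whose branches each have weight at most $\omega(T)/2$ and can be grouped into forests $F_1,F_2$ with
$|\omega(F_1)-\omega(F_2)|\le\max\{2,\omega(T-r)/3\}$.
\end{lemma}

\begin{proof}
Orient each edge towards a side of weight at least $\omega(T)/2$, and let $r$ be a sink. Put $m=\omega(T-r)\ge-1$. If $m\le2$, let $F_2$ be empty. Otherwise every branch has weight at most $(m+1)/2\le 2m/3$. If some branch has weight at least $m/3$, take it as $F_1$. If not, add branches to $F_1$ until its weight first reaches $m/3$. Either way $m/3\le\omega(F_1)\le2m/3$.
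\end{proof}

Let $A$ and $B$ be the colour classes of $T$, with $|A|\ge|B|$. Every edge meets $B$, so $|B|\ge k/\Delta$. Apply Lemma~\ref{split} first with $\omega\equiv1$, and then with $\omega=1$ on $A$ and $\omega=-1$ on $B$. In the second case $\omega(T-r)\le k+2-2k/\Delta$. We obtain two splits.

\begin{itemize}
\item[(T1)] There is a vertex $r$, the \emph{centroid}, whose branches have at most $(k+1)/2$ vertices each and can be grouped into forests with $|F_2|\le k/2\le|F_1|\le d$.
\item[(T2)] There is a vertex $r'$ whose branches can be grouped into forests $F_1',F_2'$ such that each of $(A\cap F_1')\cup(B\cap F_2')$ and $(B\cap F_1')\cup(A\cap F_2')$ has at most $2k/3-k/(3\Delta)+1$ vertices.
\end{itemize}

\section{Graphs with $O(k)$ vertices}\label{dense}

Call a graph $H$ \emph{$s$-robust} if $\delta(H)\ge2s$ and, for every set $S$ of at most $s$ vertices, $H-S$ is connected and is bipartite only if $H$ is.

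\begin{lemma}\label{decompose}
For all constants $\eta\le1\le\Lambda$ there is a constant $\gamma$ such that every graph $H$ with at most $\Lambda k$ vertices has an induced subgraph $H'$, possibly empty, whose components are $\gamma k$-robust and which satisfies $e(H')\ge e(H)-\eta k^2$.
\end{lemma}

\begin{proof}
Put $\alpha=\eta/(2\Lambda)$ and $\gamma=\alpha\eta/(8\Lambda^2)$. Repeat the following for as long as possible. If some vertex has degree less than $\alpha k$, delete it. Otherwise delete at most $\gamma k$ vertices from one component so as to disconnect it, or to turn it from non-bipartite to bipartite. At the end all components are $\gamma k$-robust.

Steps of the first kind remove at most $\eta k^2/2$ edges in total. Each component created by a step of the second kind has more than $\alpha k/2$ vertices. Start with the trivial partition of $V(H)$, and at each disconnecting step split one of the new components off from the part containing it. All parts keep more than $\alpha k/2$ vertices, so there are at most $2\Lambda/\alpha$ such steps. The other steps of the second kind create pairwise disjoint bipartite components, so there are at most $2\Lambda/\alpha$ of them too. Together these steps remove at most $(4\Lambda/\alpha)\gamma\Lambda k^2=\eta k^2/2$ edges.
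\end{proof}

\begin{lemma}\label{embed}
Let $\gamma,\eta\le1\le\Lambda$ be constants, and let $H$ be a $\gamma k$-robust graph with at most $\Lambda k$ vertices. Let $T'$ be a subtree of $T$ with colour classes $A',B'$, where $|A'|\ge|B'|$. Let $W$ be a set of vertices of $H$, each of degree at least $|B'|+\eta k$. Suppose that
\begin{itemize}
\item[(i)] $H$ is not bipartite and $|W|\ge|T'|+\eta k$, or
\item[(ii)] $H$ is bipartite, $W$ lies in one side, and $|W|\ge|A'|+\eta k$.
\end{itemize}
Then $H$ contains $T'$. In case (i), the image of any one vertex may be prescribed.
\end{lemma}

\begin{proof}
Choose a root of $T'$ and its image. In case (i) take the prescribed ones, and in case (ii) take a vertex of $A'$ and a vertex of $W$.

\medskip\noindent\emph{Step 1: a reservoir.}
Call a pair of distinct vertices $u,w$ \emph{admissible} if we are in case (i) or they lie on opposite sides of $H$. Put $\ell=4\lceil3\Lambda/\gamma\rceil$. We claim that such a pair is joined by a path of odd length at most $\ell$ that avoids any given set $S$ of at most $\gamma k/2$ other vertices.

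Deleting at most $\gamma k$ vertices from $H$ leaves a graph of diameter at most $\ell/4$. This proves the claim in case (ii). In case (i), breadth-first search gives an odd cycle of length at most $\ell/2+1$ in $H-S-u-w$. Pick two vertices $a,b$ on it. One after the other, join $u$ to $a$ and $w$ to $b$ by disjoint paths of length at most $\ell/4$ that avoid $S$ and the rest of the cycle. One of the two arcs from $a$ to $b$ completes an odd path.

By the claim, each admissible pair is joined by $\lfloor\gamma k/(2\ell)\rfloor$ such paths with disjoint interiors (a path of length one may be repeated). Let $R$ contain the image of the root, and each other vertex independently with probability $p=\eta/(4\Lambda)$. Put $\mu=p^\ell\gamma/(5\ell)$. By Chernoff's bound we can fix $R$ so that $|R|\le\eta k/2$ and, for every admissible pair, more than $\mu k$ of its paths have their interior in $R$. Thus:
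\begin{itemize}
\item[$(*)$] While at most $\mu k$ vertices of $R$ are used, every admissible pair is joined by a path of odd length at most $\ell$ whose interior consists of unused vertices of $R$.
\end{itemize}

\noindent\emph{Step 2: tiles.}
Choose integer constants $q,t$ with $(1-\Delta^{-\ell})^q\le\mu/3$ and $t\ge3(\Delta\ell)^{q+1}/\mu$, and put $s=\Delta t$. Repeatedly cut off a minimal subtree that consists of a vertex and its remaining descendants and has at least $t$ vertices. Together with what is left at the end, this partitions $T'$ into at most $|T'|/t+1$ subtrees $P_1,P_2,\dots$, the \emph{pieces}, each with at most $s$ vertices.

A \emph{tile} for $P_i$ is a pair of disjoint sets $A_i\subseteq W$ and $B_i\subseteq N_H(W)$, with all edges between them present, such that $|A_i|=|A'\cap P_i|$ and $|B_i|=|B'\cap P_i|$. We find disjoint tiles for all pieces in $H-R$, by induction.

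Suppose we have tiles for $P_1,\dots,P_{j-1}$. Partition $V(H)\setminus R$ into \emph{blocks}: each tile $A_i\cup B_i$ is a block with \emph{quota} $|B_i|$, and each remaining vertex is a block with quota $0$. Let $U$ be the set of vertices of $W\setminus R$ in no tile. In both cases (i) and (ii) we have $|U|\ge\eta k/2$.

Every $u\in U$ has at least $|B'|+\eta k/2$ neighbours outside $R$, while the quotas sum to at most $|B'|$. So in at least $\eta k/(2s)$ blocks, $u$ has more neighbours than the quota. In each such block choose a set of neighbours of $u$ whose size is the quota plus one, and join $u$ to this set in an auxiliary bipartite graph. Blocks have at most $s$ vertices, so this graph has $O(k)$ vertices, and it has $\Omega(k^2)$ edges. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, some $U'\subseteq U$ of size $s^2+s$ has all its vertices joined to the same $s$ sets. These sets lie in distinct blocks. In $H$ they are completely joined to $U'$, and hence disjoint from it.

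Put aside one vertex from each of the $s$ sets. Whenever one of the sets lies in a tile, rebuild that tile: the rest of the set is the new $B_i$, and fresh vertices of $U'$ form the new $A_i$. At least $s$ vertices of $U'$ remain. Together with the $s$ vertices put aside, they contain a tile for $P_j$.

\medskip\noindent\emph{Step 3: moving the pieces into their tiles.}
Embed the pieces from the root downwards, using $A_i$ only for $A'\cap P_i$ and $B_i$ only for $B'\cap P_i$. Each component of the unembedded part of the current piece $P=P_i$ has the form $P(v)$, where the parent of $v$ already has an image $u$. A \emph{move} on this component is the following operation.

Choose an unused vertex $w$ of $A_i$ if $v\in A'$, or of $B_i$ if $v\in B'$. There is one, because $v$ is not yet embedded. The pair $u,w$ is admissible, so $(*)$ gives a path $uu_1\dots u_j$ with $u_j=w$ and $j\le\ell$ odd. Let $v=v_1,\dots,v_h$ be the heavy path of $P(v)$, and map $v_m$ to $u_m$ for all $m\le\min\{j,h\}$. If $j\le h$, then $v_j$ has the same colour as $v$, and we map the rest of $P(v_j)$ into the tile, respecting colours.

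A move uses at most $\ell$ vertices of $R$, embeds at least a $\Delta^{-\ell}$ fraction of the component, and leaves at most $\Delta\ell$ components in its place. We work in rounds, making one move on every component in each round, until $P$ is embedded. Initially there are at most $\Delta$ components. So the first $q$ rounds use at most $(\Delta\ell)^{q+1}$ vertices of $R$, and after them at most $\mu|P|/3$ vertices of $P$ remain to be embedded. The number of used vertices of $R$ therefore never exceeds
\[
1+\Big(\frac{k+1}{t}+1\Big)(\Delta\ell)^{q+1}+\frac{\mu(k+1)}3\le\mu k,
\]
and $(*)$ is always available.
\end{proof}

\begin{corollary}\label{cor}
Let $\gamma,\eta,\Lambda$ be constants.
\begin{itemize}
\item[(a)] If $H$ is $\gamma k$-robust, $|H|\le\Lambda k$ and $H$ does not contain $T$, then fewer than $3k$ vertices of $H$ have degree at least $0.51k$.
\item[(b)] If $|H|\le1.1k$ and $\delta(H)\ge0.59k$, then $H$ contains every subtree of $T$ with at most $|H|-\eta k$ vertices, and the image of any one vertex may be prescribed.
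\end{itemize}
\end{corollary}

\begin{proof}
(a) Otherwise apply Lemma~\ref{embed} with $W$ the set of these vertices or, if $H$ is bipartite, at least half of them lying in one side.

(b) Any two vertices have at least $0.08k$ common neighbours, so $H$ is non-bipartite and $0.07k$-robust. Apply Lemma~\ref{embed}(i) with $W=V(H)$, decreasing $\eta$ if necessary.
\end{proof}

\begin{lemma}\label{spanning}
If $|H|=k+1$ and $\delta(H)\ge0.6k$, then $H$ contains $T$.
\end{lemma}

\begin{proof}
Root $T$ and choose $T_0=T(v)$ with $k/(100\Delta)\le|T_0|\le k/100$. Greedily choose a set $I$ of $\Omega(k)$ vertices whose closed neighbourhoods in $T$ are disjoint and lie in $T_0-v$. Embed $T_0$ greedily, placing $v$ anywhere and making every later choice uniformly at random. Call the embedding $\phi$. For $y,z\in V(H)$, call $w\in I$ a \emph{$(y,z)$-switch} if $\phi(w)\in N_H(y)$ and $\phi(N_T(w))\subseteq N_H(z)$.

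Any two vertices of $H$ have at least $0.2k-1$ common neighbours. So, whatever the earlier choices, each vertex of $T_0-v$ lands in any specified neighbourhood with probability at least $1/10$. The number of $(y,z)$-switches therefore stochastically dominates a binomial variable with parameters $|I|$ and $10^{-\Delta}$. By Chernoff's bound, we can fix $\phi$ so that every pair $(y,z)$ has at least $\mu k$ switches, for some constant $\mu\le1/100$.

From the tree $T-(T_0-v)$ delete $\lfloor\mu k\rfloor$ leaves other than $v$, one after another. By Corollary~\ref{cor}(b), what remains embeds in $H-\phi(T_0-v)$ with $v$ at $\phi(v)$. Now restore the deleted leaves in reverse order. To add a leaf whose parent has image $y$, take an unused vertex $z$ and a $(y,z)$-switch $w$ that has not yet been moved. Move $w$ to $z$ and put the leaf at $\phi(w)$. This affects no other switch, so all the leaves can be restored.
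\end{proof}

\section{The structure around a vertex of large degree}\label{local}

From now on, suppose that $G$ is a counterexample to Theorem~\ref{main}. Thus $\delta(G)\ge d$, some vertex $x$ has a set $N$ of exactly $k$ neighbours (and possibly others), and $G$ does not contain $T$.

A set $Y\supseteq X$ is \emph{$\eps$-grown from $X$} if it can be listed, starting with the vertices of $X$, so that every vertex of $Y\setminus X$ has at least $\eps k$ earlier neighbours. Let $f(Y)$ be the number of vertices of degree at least $0.55k$ in $G[Y]$. The point of the next lemma is that its bound does not depend on $\Lambda$.

\begin{lemma}\label{few}
Let $\eps\le1/10$ and $\Lambda\ge1$ be constants. If $|X|\le4k$, $|Y|\le\Lambda k$ and $Y$ is $\eps$-grown from $X$, then $f(Y)\le50k/\eps$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{decompose} to $G[Y]$ with $\eta=\eps^2/8$, obtaining $H'$. Of the vertices counted by $f(Y)$, all but at most $2\eta k^2/(0.04k)\le k$ lie in $H'$ and have degree at least $0.51k$ there.

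Let $C$ be a component of $H'$ containing such a vertex. We claim that $|C\cap X|\ge\eps k/4$. Otherwise, each of the first $\lceil\eps k/2\rceil$ vertices of $C\setminus X$ has fewer than $3\eps k/4$ earlier neighbours in $C$, and so more than $\eps k/4$ neighbours in $Y\setminus C$. Then more than $\eta k^2$ edges of $G[Y]$ are missing from $H'$, a contradiction.

So there are at most $16/\eps$ such components, and Corollary~\ref{cor}(a) gives $f(Y)\le k+48k/\eps$.
\end{proof}

\begin{lemma}\label{outside}
There is an integer $M$, depending only on $\Delta$, such that every set $X$ of at most $4k$ vertices lies in a set $Y$ of at most $Mk$ vertices with the following property. If $F\subseteq T$ is a rooted forest with at most $(k+1)/2$ vertices and at most $k/100$ roots, then every injection of its roots into $V(G)\setminus Y$ extends to an embedding of $F$ in $G-Y$.
\end{lemma}

\begin{proof}
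Put $\beta=1/(100\Delta)$, $\eps=\beta/40$ and $M=4+150/(\eps\beta)$. Among the sets of size at most $(M+1)k$ that are $\eps$-grown from $X$, choose $Y$ to maximise
\[
f(Y)-\beta|Y|/3.
\]
Comparing $Y$ with $X$ and using Lemma~\ref{few} gives $|Y|\le|X|+3f(Y)/\beta\le Mk$. So there is room to add $k$ more vertices, and maximality has two consequences.
\begin{itemize}
\item[(1)] Every vertex outside $Y$ has fewer than $0.55k$ neighbours in $Y$.
\item[(2)] If $S\subseteq V(G)\setminus Y$ and $|S|\le(k+1)/2$, then fewer than $\beta k$ vertices outside $Y$ have at least $0.6k$ neighbours in $Y\cup S$.
\end{itemize}
A vertex violating (1) could simply be added to $Y$. For (2), suppose that $Z$ is a set of $\lceil\beta k\rceil$ such vertices. Each has at least $0.09k$ neighbours in $Y$. Add $Z$ to $Y$, and then add every vertex of $S$ with at least $\eps k$ neighbours in $Z$. The new set is $\eps$-grown from $X$, and at most $k$ vertices were added. The omitted vertices of $S$ send at most $\eps k^2$ edges to $Z$, so at most $20\eps k=\beta k/2$ vertices of $Z$ have more than $0.05k$ neighbours among them. Hence $f$ has increased by at least $\beta k/2$, contradicting maximality.

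Now embed $F$ one vertex at a time, parents first, and let $S$ be the current image. Call a vertex outside $Y$ \emph{crowded} if it has at least $0.6k$ neighbours in $Y\cup S$. By (1), no vertex is crowded when only the roots have been placed. Whenever a vertex becomes crowded, reserve for it $\Delta$ neighbours outside $Y\cup S$ that are not yet reserved. To embed a child of a vertex with image $u$, use a vertex reserved for $u$ if $u$ is crowded, and an unreserved neighbour of $u$ outside $Y\cup S$ otherwise.

By (2), at most $\Delta\beta k=0.01k$ vertices are ever reserved. A vertex that is not crowded, or has only just become crowded, has at least $0.06k$ neighbours outside $Y\cup S$. So all these choices are possible.
\end{proof}

We apply this lemma to the branches of $T$, one at a time.

\begin{lemma}\label{confined}
Let $\eps,\zeta$ be constants, and let $R$ be $\eps$-grown from $N$, with $|R|\le3k$. Then there is a set $Y$ of at most $Mk$ vertices such that fewer than $\zeta k$ vertices of $R$ have at least $\zeta k$ neighbours outside $Y$.
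\end{lemma}

\begin{proof}
Suppose not. We map the centroid $r$ to $x$ and embed its branches in turn, each using only $O(1)$ vertices of $R$. For the next branch, let $X$ consist of $R$ and all vertices used so far, and take $Y$ from Lemma~\ref{outside}. Let $Z_0=V(G)\setminus Y$, and let $Z_1$ be the set of vertices of $R$ with at least $\zeta k$ neighbours in $Z_0$. By assumption, $|Z_1|\ge\zeta k$.

We work backwards along the listing of $R$ until we reach $N$. Suppose $Z_i\subseteq R$ has been defined and $|Z_i|\ge ck$. If at least half of $Z_i$ lies in $N$, stop. Otherwise let $P$ be the set of vertices of $R$ that come at least $\eps k/2$ places before the last vertex of $Z_i$. Every vertex of $Z_i\setminus N$ has at least $\eps k/2$ neighbours in $P$, so $Z_i\times P$ contains at least $c\eps k^2/4$ adjacent pairs. As $|Z_i|,|P|\le3k$, at least $c\eps k/24$ vertices of $P$ have at least $c\eps k/24$ neighbours in $Z_i$. Let these vertices form $Z_{i+1}$.

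The position of the last vertex drops by at least $\eps k/2$ each time, so we stop at some $Z_h$ with $h\le6/\eps+1$. Thus $x$ has $\Omega(k)$ neighbours in $Z_h$, and for $1\le i\le h$ every vertex of $Z_i$ has $\Omega(k)$ neighbours in $Z_{i-1}$.

For $i=1,\dots,h+1$, embed the vertices of the branch at distance $i$ from $r$ greedily in $Z_{h+1-i}$. This is possible because there are only $O(1)$ of them, and previously we used $O(1)$ vertices of $R$ and none of $Z_0$. The vertices at distance at least $h+1$ form a forest whose $O(1)$ roots now lie outside $Y$. Lemma~\ref{outside} embeds this forest in $G-Y$, and so away from $R$ and from all other used vertices. Doing this for every branch embeds $T$, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
For every constant $\eta\le1/100$ there are a constant $\gamma$ and a partition $V(G)=C\cup D\cup E$, with $D$ possibly empty, such that
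\begin{itemize}
\item $x\in E$ and $|E|\le\eta k$;
\item every vertex of $C$ or $D$ has at least $d-\eta k$ neighbours in its own part;
\item $G[C]$ is $\gamma k$-robust, $|C|<3k$, and $x$ has $\Omega(k)$ neighbours in $C$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $p=1/(M+3)$, $\eps=p\eta^2/(200M)$ and $\zeta=p\eps/12$. Start with $Q=N$, and repeatedly add a vertex with at least $\eps k$ neighbours in $Q$, until there is none or $|Q|=(M+3)k$. Call a vertex of $Q$ an \emph{exit} if it has at least $\eta k/4$ neighbours outside $Q$. We show that the process ends for the first reason, and that there are few exits.

Let $R$ contain $N$, and each vertex of $Q\setminus N$ independently with probability $p$. By Chernoff's bound we can fix $R$ so that
\begin{itemize}
\item $|R|\le3k$;
\item every vertex of $Q\setminus N$ has at least $p\eps k/2=6\zeta k$ earlier neighbours in $R$;
\item if there are at least $\eta k/4$ exits, then $R$ contains at least $p\eta k/8$ of them.
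\end{itemize}
In particular, $R$ is $6\zeta$-grown from $N$. Take $Y$ from Lemma~\ref{confined}, and let $R'$ be the set of vertices of $R$ with fewer than $\zeta k$ neighbours outside $Y$. Then $|R\setminus R'|<\zeta k$.

Every vertex of $Q\setminus(N\cup Y)$ has at least $5\zeta k$ neighbours in $R'$. Double counting gives $5\zeta k\,|Q\setminus(N\cup Y)|\le3\zeta k^2$, so $|Q|<(M+2)k$. Hence the process ended for the first reason: \emph{every vertex outside $Q$ has fewer than $\eps k$ neighbours in $Q$}. In particular $x\in Q$.

Suppose there are at least $\eta k/4$ exits. Then at least $p\eta k/16$ of them lie in $R'$, and each of these has at least $\eta k/8$ neighbours in $Y\setminus Q$. Thus
\[
p\eta^2k^2/128\le e(Q,Y\setminus Q)\le\eps Mk^2,
\]
contrary to the choice of $\eps$. So \emph{there are fewer than $\eta k/4$ exits}.

Delete $x$ and the exits from $G[Q]$. The remaining graph has minimum degree at least $k/2$. Hence Lemma~\ref{decompose}, applied with $\eta/16$, makes its components $\gamma k$-robust by deleting at most $\eta k/4$ further vertices. Let $E$ be the set of all deleted vertices, so that $|E|\le\eta k/2+1$. Each component of $G[Q\setminus E]$ has minimum degree at least $d-\eta k/4-|E|\ge d-\eta k$. So there are at most $2(M+3)$ components, and one of them contains $\Omega(k)$ vertices of $N$. Let $C$ be its vertex set. Corollary~\ref{cor}(a) gives $|C|<3k$. Finally, let $D$ consist of the other components and $V(G)\setminus Q$. The degree condition holds in $D$, since each vertex outside $Q$ has at least $d-\eps k$ neighbours outside $Q$.
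\end{proof}

\section{Proof of Theorem \ref{main}}\label{finish}

Apply Proposition~\ref{structure} with $\eta=1/(100\Delta^{18})$, and take $r,F_1,F_2$ from (T1). In each of three cases we embed $T$ in $G$, which is the desired contradiction.

\paragraph{Case 1: $x$ has at least $\eta k$ neighbours in $D$.}
Every vertex of $E\setminus\{x\}$ has at least $k/4$ neighbours in $C$ or in $D$. So we can partition $V(G)\setminus\{x\}$ into $C'\supseteq C$ and $D'\supseteq D$ such that every vertex of $C'$ has at least $k/4$ neighbours in $C$, and every vertex of $D'$ has at least $k/4$ neighbours in $D$. Root $T$ at $r$ and map $r$ to $x$.

If no edge joins $C'$ to $D'$, then $G[C']$ and $G[D']$ have minimum degree at least $d-1$. Since $|F_1|,|F_2|\le d$, we can embed $F_1$ greedily in $C'$ and $F_2$ greedily in $D'$, starting with the children of $r$.

So let $ab$ be an edge with $a\in C'$ and $b\in D'$. We use it to send part of $F_1$ into $D$. Every vertex of $C$ is adjacent to at least a fifth of $C$. Hence $G[C]$ has diameter at most $14$, and a random choice gives a set $Z\subseteq C$ of size $O(\log k)$ in which every vertex of $C$ has a neighbour. For each $z\in Z$ fix a path from $z$ to $b$ that has at most $17$ vertices, ends with the edge $ab$, and otherwise lies in $C$. Reserve the vertices of all these paths. Also reserve $\Delta$ further neighbours of $a$ in $C$ and $\Delta$ further neighbours of $b$ in $D$. The greedy steps below avoid these $O(\log k)$ reserved vertices.

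The largest branch in $F_1$ has at least $k/(2\Delta)$ vertices. So it contains a vertex $u$, not adjacent to $r$, with $k/(10\Delta^2)\le|T(u)|\le k/(10\Delta)$. Let $u=u_1,u_2,\dots$ be the heavy path of $T(u)$, and note that $|T(u_{17})|\ge10\eta k$. Embed $T$ as follows.
\begin{enumerate}
\item Embed $F_1-T(u)$ greedily in $C$ and $F_2$ greedily in $D$, starting with the children of $r$.
\item The image of the parent of $u$ has a neighbour $z\in Z$. Map $u_1,\dots,u_j$ along the reserved path from $z$ to $b$, where $j\le17$.
\item Map the unembedded children of $u_{j-1}$ and $u_j$ to the reserved neighbours of $a$ and $b$ respectively.
\item Embed the rest of $T(u_j)$ greedily in $D$, and then the rest of $T(u)$ greedily in $C$.
\end{enumerate}
In total, $C$ receives at most $|F_1|-|T(u_{17})|\le d-10\eta k$ vertices, and $D$ receives at most $|F_2|+|T(u)|\le0.6k$. Both sets induce minimum degree at least $d-\eta k$, so every greedy step succeeds.

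\medskip
In the remaining cases $x$ has fewer than $\eta k$ neighbours in $D$, so $|N\cap C|\ge(1-2\eta)k$.

\paragraph{Case 2: $G[C]$ is bipartite.}
Suppose $x$ has at least $\Delta$ neighbours in each side of $G[C]$. Map the vertex $r'$ of (T2) to $x$, and embed the two sets in (T2) greedily in opposite sides, starting with the neighbours of $r'$. This succeeds because $2k/3-k/(3\Delta)+1\le d-\eta k$.

Otherwise one side $W$ has at least $(1-3\eta)k$ vertices. Since $|A|\le k+1-k/\Delta$, we have $|W|\ge|A|+\eta k$, and Lemma~\ref{embed}(ii) embeds $T$ in $G[C]$.

\paragraph{Case 3: $G[C]$ is not bipartite.}
If $|C|\ge(1+2\eta)k$, apply Lemma~\ref{embed}(i) with $W=C$. If every vertex of $N$ has at least $0.6k$ neighbours in $N$, apply Lemma~\ref{spanning} to $G[N\cup\{x\}]$.

So we may assume that $|C|<(1+2\eta)k$, whence $|C\setminus N|\le4\eta k$, and that some $y\in N$ has fewer than $0.6k$ neighbours in $N$. Then $y$ has fewer than $(0.6+4\eta)k$ neighbours in $C$. Hence $y\notin C$, and $y$ has at least $0.05k$ neighbours in $D$.

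The largest branch at $r$ has between $k/\Delta$ and $(k+1)/2$ vertices. Map its vertex adjacent to $r$ to $y$, and embed the rest of the branch greedily in $D$, starting with the children of that vertex. What remains of $T$ is a subtree with at most $k+1-k/\Delta\le|C|-\eta k$ vertices. By Corollary~\ref{cor}(b), it embeds in $G[C\cup\{x\}]$ with $r$ at $x$. The edge $xy$ completes a copy of $T$. \qed

\end{document}
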